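\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NPpoly}{\mathsf{NP/poly}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Price of Verifiable Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents can rely on the truthfulness of a mechanism only if they can check it. Is there a way to write down and certify mechanisms that costs the designer little in quality? We show that there is none unless $\coNP\subseteq\NPpoly$, and that this assumption is necessary. Fix any representation of mechanisms, any efficient verification algorithm, and any polynomial bound on the size of a mechanism and its certificate. In combinatorial auctions with $m$ items and single-minded bidders, there are priors on which an efficient truthful mechanism is essentially optimal, while every verifiably truthful mechanism loses a factor of $m^{1/2-\epsilon}$ in welfare. The exponent is tight. With one additive buyer, the loss in revenue exceeds every constant. In facility location on the line, some efficient truthful mechanisms cannot be imitated by any verifiable one. We also prove that truthfulness in expectation of randomized decision trees is $\coNP$-complete, which answers a question of Br\^anzei and Procaccia.
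\end{abstract}

\section{Introduction}

A truthful mechanism spares its participants the effort of strategizing, provided that they can tell it is truthful. Br\^anzei and Procaccia~\cite{BP15} therefore called for \emph{verifiably truthful} mechanisms, whose truthfulness can be checked in polynomial time. Their program has three steps: choose a representation, give a verification algorithm, and measure the quality of the mechanisms that pass. They carried it out for facility location with decision trees. They asked how far it extends, to combinatorial auctions in particular and to mechanism design in general. The question has become more pressing now that mechanisms are produced by learning algorithms and come with no proof at all.

A loss found for one representation may be the fault of that representation. For example, small deterministic decision trees approximate the social cost only within $\Theta(n/\log n)$~\cite{BP15}, yet the optimal median mechanism is computed by a standard sorting network that any agent can recognize. The hardness of checking a \emph{given} program does not settle the matter either. The designer may rewrite the program, attach a proof, or switch to a different mechanism of similar quality.

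So the basic question is whether \emph{some} way of certifying mechanisms is nearly as powerful as efficient truthfulness itself. We show that none is. For single-minded combinatorial auctions we determine the exact exponent of the loss.

\subsection{Our Approach and Results}

We follow the three steps of~\cite{BP15}, but quantify over all ways of carrying out the first two.

\begin{enumerate}
\item[I] In \S\ref{sec:step1} we represent mechanisms as arbitrary randomized circuits. A \emph{verifier} is any polynomial-time algorithm that reads a mechanism and a certificate, and accepts only mechanisms that are truthful in expectation.

\item[II] In \S\ref{sec:step2} we first show that truthfulness in expectation is $\coNP$-complete for distributions over decision trees, as suspected in~\cite{BP15}. We then develop our main tool, which turns a formula into two distributions over types. If the formula is unsatisfiable, an efficient truthful mechanism treats the two very differently. If it is satisfiable, no truthful mechanism can do so. A certified mechanism that merely performs well on samples is therefore a proof of unsatisfiability.

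\item[III] In \S\ref{sec:step3} we bound the \emph{price of verifiability}. This is the largest ratio, over priors, between the performance of efficient deterministic truthful mechanisms and that of efficient verifiable ones. Our main result, Theorem~\ref{thm:welfare}, shows that for single-minded bidders the price is $m^{1/2-o(1)}$. Up to lower-order factors, no verifier has a better guarantee than the one that accepts only the classical greedy mechanism. Figure~\ref{fig:summary} lists the bounds.
\end{enumerate}

The lower bounds assume $\coNP\not\subseteq\NPpoly$, which holds unless the polynomial hierarchy collapses~\cite{Yap83}. If the assumption fails, the price is $1$ in all of our domains, so each lower bound is equivalent to it.

\begin{figure}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
\emph{Price of verifiability} & Every verifier & Some verifier\\
\hline\hline
Single-minded bidders, welfare & $\geq m^{1/2-\epsilon}$ & $\leq\sqrt m$\\
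\hline
The same, with public bundles & & $1$\\
\hline
One additive buyer, revenue & unbounded $(*)$ & $O(\log m)$\\
\hline
\end{tabular}
\caption{The auction results of \S\ref{sec:step3}, for $m$ items and integer values at most $m$. Lower bounds hold for infinitely many $m$. Under a stronger assumption, $(*)$ becomes $\Omega(\log m/\log\log m)$.}
\label{fig:summary}
\end{figure}

\subsection{Related Work}

Work on verification since~\cite{BP15} has concentrated on particular formalisms: program logics~\cite{BGG16}, integer programs for neural auctions~\cite{CCGD20}, and piecewise-linear facility location mechanisms on graphs~\cite{RD26}. Golowich and Li~\cite{GL21} proved that deciding whether a choice rule given by a circuit admits a strategyproof mechanism is $\coNP$-complete. That result is about one given input. Ours rules out every certifiable substitute for it, even one that is randomized and much worse. We know of no earlier lower bound on quality that applies to all verifiers.

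In automated auction design, Curry et al.~\cite{CSD23} highlighted the goal of an architecture that is strategyproof by construction, handles many bidders, and can represent every auction. GemNet~\cite{WJP24} meets these requirements with a repair step that solves mixed-integer programs over a grid of types. Theorem~\ref{thm:revenue} shows that no such architecture has polynomial overhead in general, even for one buyer and even if it need only approximate the revenue.

Known hardness results separate efficient truthful mechanisms from efficient algorithms~\cite{DV12}, or limit black-box transformations of algorithms into mechanisms~\cite{CIL12,GLT19}. Our benchmark is already efficient and truthful, and the designer has its code and unlimited time to prepare a replacement.

For agents at two locations, truthfulness is monotonicity of a Boolean function. Tardos~\cite{Tar88} showed that monotone circuits miss some efficiently computable monotone functions. The proof of Theorem~\ref{thm:line} gives a conditional analogue for every certifiable class of circuits.

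Several of our ingredients are borrowed. Encoding satisfiability by a quadratic identity between polynomials is standard in proof systems, e.g.,~\cite{GGPR13}. Splitting a formula between the positive and negative inputs of a monotone function is familiar from circuit complexity, e.g.,~\cite{HP17}. Cross-intersecting partitions appear in~\cite{Nis02}, and geometrically spaced values in~\cite{HN13}. The new ingredient is an encoding in which the separating function can be \emph{computed efficiently on every input}, although its monotonicity or convexity rests on an arbitrary $\coNP$ statement.

\section{Step I: Specifying Mechanisms and Verifiers}
\label{sec:step1}

\subsection{Mechanisms}

We consider three domains.
\begin{itemize}
\item \emph{Facility location.} Each of $n$ agents has a location $x_i\in[0,1]$, a multiple of $2^{-n}$. The outcome is a point $y\in[0,1]$, and agent $i$ has cost $|x_i-y|$.

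\item \emph{Single-minded auctions.} There are $m$ items and at most $m$ bidders. A type is a nonempty bundle $S$ and a value $v\in\{0,\dots,m\}$. An outcome consists of disjoint bundles and arbitrary payments. A bidder is \emph{satisfied} if she receives a superset of $S$. Her utility is $v$ if she is satisfied and $0$ otherwise, minus her payment. The \emph{welfare} is the total value of the satisfied bidders, and $\OPT$ is its maximum.

\item \emph{One additive buyer.} The type is $v\in\{0,\dots,m\}^m$. An outcome is a vector $\xi\in[0,1]^m$ of allocation probabilities, and a payment $p$ between $0$ and the reported value of $\xi$. The utility is $\langle v,\xi\rangle-p$.
\end{itemize}

A \emph{mechanism} is a Boolean circuit that maps reports and random bits to an outcome, with numbers written as fractions. An illegal output is read as a default outcome: $y=0$, or no sale and no payments. The \emph{size} $|\M|$ is the length of the circuit's description. A mechanism is \emph{truthful in expectation} if no agent can improve her expected utility by misreporting, whatever the others report. If it uses no random bits, we call it \emph{deterministic} and simply \emph{truthful}.

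\subsection{Verifiers}

A \emph{verifier} for a domain is a polynomial-time algorithm $V$, possibly with polynomial advice, that reads a mechanism $\M$ and a certificate $\pi$. It may accept only if $\M$ is truthful in expectation. We call $\M$ \emph{$(V,s)$-verifiable} if $V$ accepts $(\M,\pi)$ for some $\pi$ with $|\M|+|\pi|\le s$. We place no limit on the effort needed to find $\M$ or $\pi$.

This definition covers any other representation that can be evaluated and verified in polynomial time, because the native description can serve as the certificate. It covers architectures that are truthful by construction, where the certificate is the list of parameters. It covers formal proofs in any sound, efficiently checkable system. It also covers randomized verifiers and Arthur--Merlin protocols, whose coins can be amplified and fixed as advice.

Any one polynomial-size family of truthful mechanisms can be built into a verifier. Hence the best worst-case ratio in a fixed domain cannot distinguish truthfulness from verifiable truthfulness in this generality. What can fail is that one verifier serves all designers. We therefore compare mechanisms prior by prior, where a \emph{prior} is any distribution over type profiles.

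\section{Step II: The Limits of Verification Algorithms}
\label{sec:step2}

\subsection{Verifying a Given Mechanism}

The decision trees of~\cite{BP15} branch on comparisons between real locations, and output convex combinations of them. Universal truthfulness of a distribution over such trees can be verified in polynomial time. The case of truthfulness in expectation was left open there. All proofs are in the appendix.

\begin{theorem}
\label{thm:trees}
It is $\coNP$-complete to decide whether an explicitly listed distribution over decision trees is truthful in expectation, even for trees of depth at most $3$.
\end{theorem}

For a deterministic circuit, a profitable misreport is a short witness of untruthfulness. The truthful deterministic circuits thus form a $\coNP$ language, which gives the following.

\begin{proposition}
\label{prop:collapse}
If $\coNP\subseteq\NPpoly$, then each of the three domains has a verifier $V$ for which every deterministic truthful mechanism $\M$ is $(V,\poly(|\M|))$-verifiable.
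\end{proposition}

\subsection{Hiding a Formula in the Incentive Constraints}

A \emph{formula} $\varphi$ of size $t$ has variables $1,\dots,t$ and at most $t$ clauses, each a triple of variables. It is \emph{satisfiable} if some $0/1$ assignment puts exactly one $1$ in every clause. This problem is $\mathsf{NP}$-complete~\cite{Sch78}.

Fix a prime $q$ with $2^{21}t\le q\le 2^{22}t$. Let $\Gamma=\F_q\setminus\{1,\dots,t\}$ and $b=|\Gamma|\geq 2^{20}t$. Our ground set is $U=\Gamma\times\F_q^2$, and we call $\{\alpha\}\times\F_q^2$ \emph{block} $\alpha$. Let $W$ be the set of pairs $(P,Q)$ of polynomials over $\F_q$ with $\deg P\le t$, $\deg Q\le 2t$, and
\[
Q(i)=P(i)\ \text{ for } i=1,\dots,t,\qquad P(i)+P(j)+P(k)=1\ \text{ for every clause }(i,j,k).
\]
This is an affine space, and it contains the constant pair $(1/3,1/3)$. Let $W_0$ be its linear space of differences. For $f=(P,Q)\in W$ and $g=(P',Q')\in W_0$, define
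\[
A(f)=\{(\alpha,P(\alpha),Q(\alpha)):\alpha\in\Gamma\},\qquad
B(g)=\{(\alpha,P'(\alpha)+z,Q'(\alpha)+z^2):\alpha\in\Gamma,\ z\in\F_q\}.
\]
In each block, $A(f)$ is a point and $B(g)$ is a parabola, so $|A(f)|=b$ and $|B(g)|=bq$. We write $A$ and $B$ for these sets when $f$ and $g$ are uniformly random. Each can be generated in polynomial time from $\varphi$ and $3t+2$ uniform field elements.

\begin{lemma}
\label{lem:sets}
If $\varphi$ is unsatisfiable, then $|A(f)\cap B(g)|\le 2t$ for all $f,g$. If $\varphi$ is satisfiable, then $A$ and $B$ can be coupled so that $A\subseteq B$ always and $\E[\one_A\mid B]=\one_B/q$.
\end{lemma}

In the unsatisfiable case, a mechanism could favor every subset of a set $B(g)$ without favoring any $A(f)$. The difficulty is to do this efficiently on \emph{all} reports. Here the parabolas help. A set with at most one point in many blocks identifies the only $A(f)$ it could contain. A set with two points in many blocks identifies the only $B(g)$ that could contain it. Every set is of one kind or the other.

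\begin{lemma}
\label{lem:family}
There is a family $\Fam\subseteq 2^U$, with membership decidable in time $\poly(t)$ given $\varphi$, that contains $\emptyset$ and every $B(g)$, and contains neither $U$ nor any $A(f)$. If $\varphi$ is unsatisfiable, then $\Fam$ is closed under taking subsets.
\end{lemma}

For additive valuations we need a convex version, which we obtain from list decoding. We write $\xi(Y)=\sum_{u\in Y}\xi_u$.

\begin{lemma}
\label{lem:menu}
If $\varphi$ is unsatisfiable, there is a set $X\subseteq[0,1]^U$ such that $\frac78\one_{B(g)}\in X$ for all $g$, and $\xi(A(f))\le\frac38 b$ for all $\xi\in X$ and all $f$. Given $\varphi$ and a nonnegative integer vector $v$, an exact maximizer of $\langle v,\xi\rangle$ over $X$ can be found in polynomial time.
\end{lemma}

The last lemma turns a good verifiable mechanism into a proof of unsatisfiability.

\begin{lemma}
\label{lem:test}
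Fix a verifier $V$ and numbers $s,t,\tau$ and $\eta>0$. Suppose a circuit of size at most $\sigma$, where $\sigma\ge s+t$, computes a score in $[0,H]$ from a formula $\varphi$ of size $t$, a mechanism $\M$ of size at most $s$, and a random seed. The seed may have any distribution that does not depend on $\varphi$ or $\M$. Assume that:
\begin{enumerate}
\item[(a)] if $\varphi$ is unsatisfiable, some $(V,s)$-verifiable mechanism has expected score at least $\tau+\eta$;
\item[(b)] if $\varphi$ is satisfiable, every mechanism of size at most $s$ that is truthful in expectation has expected score at most $\tau$.
\end{enumerate}
Then the unsatisfiable formulas of size $t$ are recognized by a nondeterministic circuit of size $\poly(\sigma,H/\eta)$.
\end{lemma}

\section{Step III: Measuring the Price of Verifiability}
\label{sec:step3}

Below, $c$ is an absolute constant. In particular, the size of the benchmark mechanism does not depend on the polynomial allowed to its verifiable competitors.

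\subsection{Facility Location}

We begin with the domain of~\cite{BP15}. The median is verifiable, so nothing is lost for the social cost. But a designer with some other truthful rule in mind may be unable to certify anything resembling it.

\begin{theorem}
\label{thm:line}
Assume $\coNP\not\subseteq\NPpoly$, and fix a verifier $V$ and a polynomial $s$. For infinitely many $n$ there are a prior $\D$ and a deterministic truthful mechanism $\M$ of size at most $n^c$ such that every $(V,s(n))$-verifiable $\M'$ satisfies
\[
\E_{\mathbf x\sim\D}\,|\M'(\mathbf x)-\M(\mathbf x)|\ \ge\ \frac12-\frac1n .
\]
\end{theorem}

The mechanism that ignores the reports and outputs $1/2$ is always within distance $1/2$ of $\M$. So no verifiable mechanism imitates $\M$ noticeably better than a constant does.

\subsection{Combinatorial Auctions}

Theorem~\ref{thm:line} leaves open the possibility that a very different verifiable mechanism is just as good for a natural objective. Our main result excludes this.

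\begin{theorem}
\label{thm:welfare}
Assume $\coNP\not\subseteq\NPpoly$, and fix a verifier $V$ for single-minded auctions, a polynomial $s$, and $0<\epsilon<1/4$. For infinitely many $m$ there is a prior $\D$, with all values in $\{1,2\}$, such that:
\begin{enumerate}
\item[(i)] a deterministic truthful mechanism of size at most $m^c$, which charges no payments, has welfare at least $\max\{\OPT-1,\ m^{1/2-\epsilon}\}$ on every profile in the support of $\D$;
\item[(ii)] every $(V,s(m))$-verifiable mechanism has expected welfare at most $m^{\epsilon}$ on $\D$.
\end{enumerate}
\end{theorem}

The idea is to arrange the bidders in $N=\Theta(\sqrt m)$ rows, only one of which can be served. Serving many bidders of a row means finding a large independent set in a graph, which is hard. In one \emph{open} row, a solution is secret-shared among the bidders' bundles. Every other row is \emph{locked}: one bidder withholds her share and asks for a set $A$ in place of a set $B$. The benchmark mechanism reads the shares and serves the open row.

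If $\varphi$ is satisfiable, a bidder who locks her row has only shrunk her bundle, so a truthful mechanism must keep serving her. When all rows are locked, $N$ mutually conflicting bidders hold such a claim. It follows that hardly anyone can be served in the open row.

The next proposition, whose parts are simple or known, shows that the exponent is tight and that private bundles are essential.

\begin{proposition}
\label{prop:upper}
\emph{(i)} For some verifier $V$, a $(V,\poly(m))$-verifiable mechanism has welfare at least $\OPT/\sqrt m$ on every profile. \emph{(ii)} Suppose the bundles are public, so that only values can be misreported. Then for some verifier $V$, every deterministic truthful $\M$ has a $(V,\poly(m,|\M|))$-verifiable counterpart with the same welfare on every profile.
\end{proposition}

\subsection{Revenue}

Verifiability has a price even when there is no competition for the items and the valuation is additive.

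\begin{theorem}
\label{thm:revenue}
Assume $\coNP\not\subseteq\NPpoly$, and fix a verifier $V$ for one additive buyer, a polynomial $s$, and a constant $C>1$. For infinitely many $m$ there is a prior on which a deterministic truthful mechanism of size at most $m^c$ has positive expected revenue that is at least $C$ times that of every $(V,s(m))$-verifiable mechanism.

If, for some $\delta>0$ and infinitely many $t$, the unsatisfiable formulas of size $t$ require nondeterministic circuits of size $2^{t^\delta}$, then one can take $C=\Omega(\log m/\log\log m)$.
\end{theorem}

The second bound is nearly tight. The buyer's total value $T$ is an integer at most $m^2$, so
\[
\E[T]=\sum_{p=1}^{m^2}\Pr[T\ge p]\le(1+2\ln m)\max_p\, p\Pr[T\ge p].
\]
Hence a posted price for the set of all items, which is easy to verify, loses only a factor of $O(\log m)$.

\section{Discussion}

Our lower bounds do not depend on exactness. Each proof sums only a few incentive constraints. The same arguments therefore apply if $V$ certifies only that no misreport gains more than $1/m^2$ (or $1/n^2$ on the line).

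The results have two limitations. First, our priors are highly correlated and built for the purpose. We do not know the price of verifiability when bidders, or item values, are independent. Second, we do not cover unrestricted interaction. The truthfulness of a deterministic circuit has an interactive proof with polynomially many rounds~\cite{LFKN92}, although the known prover must solve counting problems.

The program of~\cite{BP15} remains useful, but it cannot be completed once and for all. Proposition~\ref{prop:upper} gives one domain in which a single verifier loses nothing. Theorem~\ref{thm:welfare} shows that a small change to that domain makes the loss nearly as large as it can be. It would be interesting to characterize the domains on each side of this line.

\appendix

\section{Step II: The Limits of Verification Algorithms}

\subsection{Missing Proofs: Decision Trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
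To witness a manipulation, guess the agent and the weak orders of the true and the manipulated profile. These determine the leaves that are reached. Guess also on which side of the agent's true location each resulting facility lies. The remaining conditions are linear inequalities, so the problem is in $\coNP$.

For hardness, take a graph with a nonempty edge set $E$, and an integer $k\geq 0$. It is $\mathsf{NP}$-hard to decide whether some cut has more than $k$ edges. Create one agent per vertex and two more agents, $0$ and $*$. Choose a tree with probability proportional to the following weights.
\begin{itemize}
\item For each edge $e=\{i,j\}$, weight $2$ on $y_e=\frac12\big(\mathrm{median}(x_0,x_i,x_j)+x_*\big)$. This tree has depth $3$.
\item Weight $k$ on the dictatorship of agent $0$, and weight $|E|$ on the dictatorship of each other agent.
\end{itemize}
A misreport by distance $\Delta$ moves each $y_e$ by at most $\Delta/2$. An agent other than $0$ thus gains at most $|E|\Delta$ in weighted cost, and loses $|E|\Delta$ through her dictatorship. Agent $0$ loses $k\Delta$. Her gain is at most the integral, over $z$ between her true and reported locations, of the number of edges whose endpoints lie on opposite sides of $z$. So the mechanism is truthful in expectation if every cut has at most $k$ edges.

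Conversely, take a larger cut. Place its two sides at $-1$ and $1$, and let $x_0=0$ and $x_*=-3$. If agent $0$ reports $1$, then $y_e$ moves from $-3/2$ to $-1$ for each cut edge, and the other $y_e$ stay put. She gains $1$ per cut edge and loses $k$, so she profits.
\end{proof}

\subsection{Missing Proofs: Hiding a Formula}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
Write $f-g=(P,Q)\in W$. The sets $A(f)$ and $B(g)$ meet in block $\alpha$ exactly when $Q(\alpha)=P(\alpha)^2$. If this holds in more than $2t$ blocks, then $Q=P^2$. In that case $P(i)^2=P(i)$ for $i=1,\dots,t$, so $P$ defines a $0/1$ assignment. As $q>3$, the clause equations say that it satisfies $\varphi$. This proves the first claim.

Now let $P$, of degree less than $t$, interpolate a satisfying assignment, and let $R(z)=\prod_{i=1}^t(z-i)$. For every $\gamma\in\F_q$, the pair $w_\gamma=(P+\gamma R,(P+\gamma R)^2)$ lies in $W$. For $\alpha\in\Gamma$ we have $R(\alpha)\ne0$, so $P(\alpha)+\gamma R(\alpha)$ takes each value once as $\gamma$ varies. Hence the $q$ sets $A(g+w_\gamma)$ partition $B(g)$. Choose $g$ and $\gamma$ independently and uniformly, and put $f=g+w_\gamma$. Then $f$ is uniform in $W$, and this is the required coupling.
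\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Call $Y\subseteq U$ \emph{sparse} if at least $2t+1$ blocks contain at most one point of $Y$, and \emph{dense} otherwise. Define
\[
\Fam=\{Y\text{ sparse}: Y\text{ contains no }A(f)\}\ \cup\ \{Y\text{ dense}: Y\text{ is contained in some }B(g)\}.
\]
The sets $\emptyset$ and $A(f)$ are sparse, and the sets $U$ and $B(g)$ are dense. This gives the stated memberships.

If a sparse $Y$ contains $A(f)$, then $Y$ coincides with $A(f)$ on $2t+1$ known blocks. Interpolation yields the only candidate $f$, which we test.

A dense $Y$ has two distinct points in each of at least $b-2t\ge 2t+1$ blocks. Suppose $Y\subseteq B(g)$ with $g=(P,Q)$, and let $(\alpha,a_1,d_1)$ and $(\alpha,a_2,d_2)$ be two such points. Both satisfy $d-Q(\alpha)=(a-P(\alpha))^2$. Therefore $a_1\neq a_2$ and
\[
d_1-d_2=(a_1-a_2)(a_1+a_2-2P(\alpha)).
\]
This determines $P(\alpha)$, and then $Q(\alpha)$. Again interpolation yields the only candidate. So membership is decidable in polynomial time.

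Finally, let $\varphi$ be unsatisfiable and $Y\subseteq Y'\in\Fam$. If $Y'$ is sparse, then $Y$ is sparse and contains no $A(f)$. If $Y'$ is dense, then $Y\subseteq B(g)$ for some $g$, and by Lemma~\ref{lem:sets} the set $Y$ contains no $A(f)$. In both cases $Y\in\Fam$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
We use the list decoding theorem of Guruswami and Sudan~\cite{GS99}: given $k$ points of $\F_q^2$, all polynomials of degree at most $d$ that pass through more than $\sqrt{dk}$ of them can be listed in polynomial time. We have $\sqrt{2t\cdot 2^{11}b}\le b/16$. Applying the theorem to $P$ and $Q$ separately gives the following.
\begin{quote}
$(\dagger)$ Given a list of at most $2^{11}$ elements of $\F_q^2$ for each $\alpha\in\Gamma$, we can find in polynomial time all pairs $(P,Q)$ of degree at most $2t$ for which $(P(\alpha),Q(\alpha))$ is listed for more than $b/16$ values of $\alpha$.
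\end{quote}

Let $X_0$ be the set of $\xi\in[0,1]^U$ for which there are $\zeta\in[0,1]^U$ and $\lambda\in[0,1]^\Gamma$ with
\begin{align*}
\xi_u&\le\zeta_u+\lambda_\alpha+\tfrac18\quad\text{for all $u$ in block }\alpha,
& \zeta(\text{block }\alpha)&\le128\quad\text{for all }\alpha,\\
\textstyle\sum_\alpha\lambda_\alpha&\le b/8,
& \zeta(A(f))&\le b/8\quad\text{for all }f\in W.
\end{align*}
Let $X=X_0\cup\{\frac78\one_{B(g)}:g\in W_0\}$. The bound $\xi(A(f))\le\frac38b$ follows from the constraints for $\xi\in X_0$, and from Lemma~\ref{lem:sets} for the other vectors.

\emph{Optimizing over $X_0$.} Only the last family of constraints is exponentially large. Suppose the others hold and $\zeta(A(f))>b/8$. Then in more than $b/16$ blocks, the point $u$ of $A(f)$ has $\zeta_u\ge1/16$. Each block has at most $2^{11}$ such points, so $(\dagger)$ finds $f$. We thus have an exact separation oracle, and the ellipsoid method finds an exact optimum in polynomial time~\cite{GLS88}.

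\emph{Optimizing over $X$.} Let $\mu_\alpha=v(\text{block }\alpha)$. Call a point $u$ of block $\alpha$ \emph{heavy} if $v_u>\mu_\alpha/128$, and \emph{light} otherwise. Call a translate of the parabola $\{(z,z^2)\}$ \emph{popular} in block $\alpha$ if its light points have total value more than $\mu_\alpha/8$. Two distinct translates share at most one point. So the union of $16$ popular translates would have value more than $2\mu_\alpha-\binom{16}{2}\mu_\alpha/128\ge\mu_\alpha$, which is impossible. Each block therefore has at most $15$ popular translates. By $(\dagger)$, we can list every $g\in W_0$ whose parabola is popular in more than $b/8$ blocks.

Consider any other $g$. Let $\Lambda$ be the set of blocks in which its parabola is popular, and let $\lambda=\one_\Lambda$. Let $\zeta$ be the indicator of the heavy points of $B(g)$. Each block has at most $128$ heavy points, and $\zeta(A(f))\le 2t\le b/8$ for all $f$ \emph{because $\varphi$ is unsatisfiable}. Let $Y$ consist of the heavy points of $B(g)$ together with the blocks in $\Lambda$. Then $\xi=\frac78\one_Y+\frac18\one_U$ lies in $X_0$. Also $v(B(g))\le v(Y)+v(U)/8$, so $\frac78v(B(g))\le\langle v,\xi\rangle$.

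Hence the best among the optimum of $X_0$ and the listed vectors $\frac78\one_{B(g)}$ is an optimum of $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
There are at most $2^{\poly(\sigma)}$ pairs $(\varphi,\M)$. By Hoeffding's inequality and a union bound, there is a list of $\poly(\sigma,H/\eta)$ seeds on which, for every pair, the average score is within $\eta/3$ of its expectation. Wire this list and the advice of $V$ into a circuit. On input $\varphi$, the circuit guesses a mechanism $\M$ with the right numbers of agents and items, and a certificate $\pi$, with $|\M|+|\pi|\le s$. It accepts if $V$ accepts and the average score is at least $\tau+\eta/2$. By (a), every unsatisfiable formula is accepted. By (b) and the definition of a verifier, no satisfiable formula is.
\end{proof}

\section{Step III: Measuring the Price of Verifiability}

The three lower bounds have the same outline. We suppose that the conclusion fails for all large $n$ or $m$. We then obtain, for every large $t$, a nondeterministic circuit of size $\poly(t)$ for the unsatisfiable formulas of size $t$. This gives $\coNP\subseteq\NPpoly$. The seed in Lemma~\ref{lem:test} always consists of the random choices that generate a profile from $\varphi$, and the random bits of the mechanism.

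\subsection{Missing Proofs: Facility Location}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let the agents be the elements of $U$. The prior $\D_\varphi$ is $\one_A$ or $\one_B$, each with probability $1/2$. If the mechanism outputs $y$, its score is $y$ in the first case and $1-y$ in the second.

Let $\varphi$ be unsatisfiable, and define
\[
\M_\varphi(\mathbf x)=\max\big\{x_j:\{i:x_i\ge x_j\}\notin\Fam\big\}.
\]
By Lemma~\ref{lem:family}, this has polynomial size and equals $\max_{Y\notin\Fam}\min_{i\in Y}x_i$. It is thus a generalized median, and so it is truthful~\cite{Mou80}. It outputs $1$ on $\one_A$ and $0$ on $\one_B$. The score of any $\M'$ is therefore $1-|\M'(\mathbf x)-\M_\varphi(\mathbf x)|$. If the theorem fails, some verifiable $\M'$ has expected score above $1/2+1/n$.

Let $\varphi$ be satisfiable, and let $\M'$ be truthful in expectation. An agent at $0$ has cost $\E[y]$, so changing one report from $0$ to $1$ cannot decrease $\E[y]$. The coupling $A\subseteq B$ gives $\E[\M'(\one_A)]\le\E[\M'(\one_B)]$, so the expected score is at most $1/2$. Now apply Lemma~\ref{lem:test}.
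\end{proof}

\subsection{Missing Proofs: Combinatorial Auctions}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
Write $\ind(G)$ for the independence number of a graph $G$. By H\aa stad~\cite{Has99} and Zuckerman~\cite{Zuc07}, for every $\delta>0$ there is a polynomial-time map from formulas to graphs $G$, on $N_0\ge2$ vertices, with the following property: $\ind(G)\ge N_0^{1-\delta}$ if the formula is satisfiable, and $\ind(G)\le N_0^\delta$ otherwise.

Take $\delta=\epsilon/2$. Choose a prime $N=\poly(t)$ that is at least $|U|$, and at least $N_0^{1/\delta}$ for all formulas of size $t$. Replace $G$ by its largest lexicographic power with at most $N$ vertices. This power has at least $N^{1-\delta}$ vertices, and $\ind$ is multiplicative under the lexicographic product. Pad it to $N$ vertices by adding vertices adjacent to all others. The resulting graph has
\begin{equation}
\label{eq:gap}
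\ind\ge N^{1-\epsilon}\ \text{ if the formula is satisfiable,}\qquad \ind\le N^\epsilon\ \text{ otherwise.}
\end{equation}
We identify its vertex set with $\F_N$, and set $m=6N^2$.

\medskip\noindent\emph{A hard distribution of graphs.}
A \emph{finder} is a circuit of size at most $s'$ that maps graphs on $\F_N$ to sets of vertices. Here $s'=\poly(N)$ is large enough to build a profile, run a mechanism of size $s(m)$ on it, and list the satisfied bidders. A finder \emph{succeeds} on $G$ if it returns an independent set of size more than $N^\epsilon$.

For each integer $a\ge N^{1-\epsilon}$, start with all graphs that have $\ind=a$. As long as some finder succeeds on more than an $N^{-2}$ fraction of the remaining graphs, record it and delete those graphs. There are fewer than $2^{N^2/2}$ graphs, so this takes at most $N^4$ rounds.

Suppose no graph remains for any $a$. Then by \eqref{eq:gap} the recorded finders decide satisfiability with a circuit of size $\poly(t)$, and we are done for this $t$. Otherwise, we obtain $a\geq N^{1-\epsilon}$ and a distribution $\mathcal G$ on graphs with $\ind=a$ such that
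\begin{equation}
\label{eq:hard}
\text{every finder succeeds on }G\sim\mathcal G\text{ with probability at most }N^{-2}.
\end{equation}
Note that $\mathcal G$ does not depend on $\varphi$.

\medskip\noindent\emph{The prior.}
The bidders are the pairs $(k,i)\in\F_N^2$, and those with first coordinate $k$ form \emph{row} $k$. There are four disjoint kinds of items:
\begin{itemize}
\item \emph{plane items}, the points of $\F_N^2$;
\item \emph{graph items}, the unordered pairs $\{i,j\}$ and the ordered pairs $(i,j)$ of distinct vertices;
\item \emph{share items}, the triples $(i,j,\beta)\in\F_N^2\times\{0,1\}$;
\item \emph{test items}, the elements of $\F_N\times U$.
\end{itemize}
There are at most $m$ of these, and we add unused items to reach $m$.

To generate an \emph{open} row $k$, draw $G_k\sim\mathcal G$ and fix a maximum independent set $I_k$ of $G_k$. Draw shares $h_i\in\{0,1\}^N$, one for each $i\in\F_N$, uniformly subject to $\bigoplus_i h_i=\one_{I_k}$. Draw independent copies $B_i$ of $B$. Bidder $(k,i)$ has value $1$, and her bundle consists of:
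\begin{itemize}
\item the line $\{(z,kz+i):z\in\F_N\}$;
\item for each $j\ne i$, the item $\{i,j\}$ if it is an edge of $G_k$, and the item $(i,j)$ otherwise;
\item the share items $(i,j,h_i(j))$ for all $j$;
\item the test items $\{i\}\times B_i$.
\end{itemize}
All these bundles have the same size, $\rho=3N-1+bq$.

To \emph{lock} the row, choose $j_k\in\F_N$ uniformly and change the type of bidder $(k,j_k)$. Delete her share items, replace $B_{j_k}$ by an independent copy of $A$, and raise her value to $2$.

The prior $\D_\varphi$ generates all rows independently, chooses $k^*$ uniformly, and locks every row except $k^*$. Bundles in different rows always intersect, because their lines do. Two bundles in the same row intersect exactly when their vertices are adjacent. Hence the satisfied bidders always form an independent set within one row, and $\OPT\le a+1$. The score of a mechanism is its welfare.

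\medskip\noindent\emph{The unsatisfiable case.}
Call a bundle $S$ \emph{eligible} for bidder $(k,i)$ if $|S|\le\rho$ and $\{u\in U:(i,u)\in S\}\in\Fam$. An eligible bundle is \emph{full} if $|S|=\rho$, and \emph{short} otherwise. The mechanism $\M_\varphi$ ignores values, charges nothing, and gives each winner her reported bundle. It selects the winners as follows.
\begin{enumerate}
\item If two or more bundles are short, nobody wins.
\item If exactly one bundle is short, its bidder alone wins.
\item Otherwise, take the first row in which all bundles are full. Set $h_i(j)=1$ exactly when the $i$th bundle of this row contains $(i,j,1)$. Let $I$ be the support of $\bigoplus_ih_i$. If the bundles of the row's bidders in $I$ are pairwise disjoint, those bidders win. If they are not, or if there is no such row, nobody wins.
\end{enumerate}
By Lemma~\ref{lem:family}, $\M_\varphi$ has size at most $m^c$.

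To prove truthfulness, fix a bidder and the reports of the others. If another bundle is short, she cannot win. Otherwise she wins with every short bundle, and only with eligible bundles. Since $\Fam$ is closed under subsets, every proper subset of an eligible bundle is short. So if she wins by reporting a superset of her true bundle, she also wins by reporting the truth. No other misreport can satisfy her, so $\M_\varphi$ is truthful.

On the support of $\D_\varphi$, the changed bundle in each locked row is ineligible, and all other bundles are full. So $\M_\varphi$ serves $I_{k^*}$. Its welfare is $a$, which is at least $\OPT-1$ and, for large $t$, at least $m^{1/2-\epsilon}$. Thus (i) holds. If the theorem fails, some $(V,s(m))$-verifiable mechanism has expected welfare above $m^\epsilon$.

\medskip\noindent\emph{The satisfiable case.}
Let $\M$ be truthful in expectation and of size at most $s(m)$. We bound the welfare from the locked rows and from the open row separately.

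Fix $k$ and condition on $k^*\ne k$. The $N-1$ shares that remain in row $k$ are uniform and independent of $G_k$. So all the other data in the profile, and the random bits of $\M$, are independent of $G_k$. Once these and $\varphi$ are fixed, the map from $G_k$ to the satisfied bidders of row $k$ is a finder. By \eqref{eq:hard} and a union bound, the probability that some locked row has more than $N^\epsilon$ satisfied bidders is at most $1/N$. The locked rows therefore contribute at most
\[
(N^\epsilon+1)+(N+1)/N\le N^\epsilon+3
\]
to the expected welfare.

For the open row, generate all rows and all indices $j_k$. When locking row $k$, draw its set $A$ from $B_{j_k}$ by the coupling of Lemma~\ref{lem:sets}. The set $B_{j_k}$ is then discarded, so the distribution of a locked row is unchanged. Let $\theta$ be the profile in which \emph{all} rows are locked. Let $\theta^k$ be the profile in which row $k$ is left open and the other rows are as in $\theta$. For uniform $k$, the profile $\theta^k$ has distribution $\D_\varphi$.

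The profiles $\theta^k$ and $\theta$ differ only in the type of bidder $(k,j_k)$. This type is $(S,1)$ in $\theta^k$ and $(S',2)$ in $\theta$, and \emph{the coupling ensures $S'\subseteq S$}. For fixed profiles, let $Y$ and $Y'$ be the random bundles that she receives at $\theta^k$ and $\theta$. Adding the incentive constraints of her two types cancels the payments and gives
\[
2\Pr[Y'\supseteq S']+\Pr[Y\supseteq S]\ \ge\ 2\Pr[Y\supseteq S']+\Pr[Y'\supseteq S]\ \ge\ 2\Pr[Y\supseteq S].
\]
Hence $\Pr[Y\supseteq S]\le2\Pr[Y'\supseteq S']$. At $\theta$, at most one of the $N$ bidders $(k,j_k)$ is satisfied, since they lie in different rows. Summing over $k$ and averaging over the profiles,
\[
\sum_k\Pr[(k,j_k)\text{ is satisfied at }\theta^k]\le2 .
\]
The index $j_k$ is uniform and independent of $\theta^k$. So the $k$th term equals $1/N$ times the expected number of satisfied bidders of row $k$ at $\theta^k$. The sum is therefore exactly the expected welfare of the open row under $\D_\varphi$.

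In total, the expected welfare is at most $N^\epsilon+5$, which is at most $m^\epsilon-1$ for large $t$. Lemma~\ref{lem:test}, with $\tau=N^\epsilon+5$ and $\eta=1$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(i) Lehmann, O'Callaghan, and Shoham~\cite{LOS02} serve bidders greedily in decreasing order of $v/\sqrt{|S|}$ and charge critical values. They show that this is truthful and a $\sqrt m$-approximation. With integer values, we break ties by index and charge the least winning integer bid. The verifier compares its input with a canonical circuit for this mechanism.

(ii) Given any deterministic $\M$, define $\M'$ as follows. A bidder's threshold is the least integer $p\ge0$ such that $\M$ satisfies her at every reported value in $\{p,\dots,m\}$, with the other reports fixed. She receives her bundle and pays $p$ if she reports at least $p$. Every winner is satisfied by $\M$ at the reported profile, so $\M'$ is feasible. Her threshold does not depend on her report, so $\M'$ is truthful. The verifier takes $\M$ as the certificate and rebuilds $\M'$. If $\M$ is truthful, a satisfied bidder stays satisfied when her value rises, so $\M'$ and $\M$ satisfy the same bidders.
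\end{proof}

\subsection{Missing Proofs: Revenue}

\begin{proof}[Proof of Theorem~\ref{thm:revenue}]
Let $L=\lceil 6C\rceil$. The set of items is $U^L$, so $m=|U|^L$. Write $\bar A=\one_A/b$ and $\bar B=\one_B/(bq)$; both are probability vectors. For $\ell=0,\dots,L-1$, a buyer of \emph{level} $\ell$ has the valuation
\[
v^\ell=2^\ell\,\bar A_1\otimes\dots\otimes\bar A_\ell\otimes\bar B_{\ell+1}\otimes\dots\otimes\bar B_L,
\]
where the factors are independent. Here we measure money in units of $(bq)^L$, so the actual item values are the integers $0$ and $(2q)^\ell\le m$. The prior chooses level $\ell$ with probability $2^{-\ell}/\kappa$, where $\kappa=\sum_{\ell=0}^{L-1}2^{-\ell}$. The score of a mechanism is the payment.

\medskip\noindent\emph{The unsatisfiable case.}
The buyer may buy nothing, or choose one of the following offers. In offer $j\in\{0,\dots,L-1\}$, she pays $2^{j-1}$, picks any $\xi\in X$, and receives each item $(u_1,\dots,u_L)$ with probability $\xi_{u_{j+1}}$. Her value for this is the inner product of $\xi$ with the marginal of her valuation on coordinate $j+1$. By Lemma~\ref{lem:menu}, a circuit of size at most $m^c$ computes a utility-maximizing choice for every valuation. This circuit is a truthful mechanism.

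A buyer of level $\ell$ obtains utility at least $(\frac78-\frac12)2^\ell=\frac38 2^\ell$ from offer $\ell$. For $j<\ell$, her marginal on coordinate $j+1$ is $2^\ell\bar A_{j+1}$. So offer $j$ gives her value at most $\frac382^\ell$, and strictly less utility. She therefore pays at least $2^{\ell-1}$, and the expected revenue is at least $L/(2\kappa)$. If the theorem fails, some verifiable mechanism earns more than $L/(2\kappa C)\ge3/\kappa$.

\medskip\noindent\emph{The satisfiable case.}
Take any mechanism that is truthful in expectation. Let $2^\ell w_\ell$ and $2^\ell r_\ell$ be the expected utility and the expected payment at level $\ell$. All $w_\ell$ and $r_\ell$ are nonnegative, and $w_\ell+r_\ell\le1$.

Couple $A_{\ell+1}$ with $B_{\ell+1}$ as in Lemma~\ref{lem:sets}, and keep the other factors equal. Then $\E[v^{\ell+1}\mid v^\ell]=2v^\ell$. A buyer of type $v^{\ell+1}$ could report $v^\ell$, so
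\[
2^{\ell+1}w_{\ell+1}\ge 2\cdot2^\ell(w_\ell+r_\ell)-2^\ell r_\ell,
\qquad\text{that is,}\qquad w_{\ell+1}\ge w_\ell+r_\ell/2 .
\]
It follows that $\frac12\sum_\ell r_\ell\le w_{L-1}+r_{L-1}\le1$. The expected revenue is $\sum_\ell r_\ell/\kappa\le2/\kappa$.

Lemma~\ref{lem:test} now gives a nondeterministic circuit of size $\poly(m)$ for the unsatisfiable formulas of size $t$. For constant $C$, this size is $\poly(t)$, which proves the first claim.

For the second claim, take $L=\lceil t^{\delta/2}\rceil$ and $C=L/6$. Then $\log m=\Theta(t^{\delta/2}\log t)$, so $C=\Theta(\log m/\log\log m)$. The circuit would have size $\poly(m)<2^{t^\delta}$ for all large $t$, contrary to the assumption.
\end{proof}

\end{document}
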